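\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\dL}{\textsf{dL}}
\newcommand{\dRL}{\textsf{dRL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\asg}{\mathrel{:=}}
\newcommand{\ode}[2]{\{#1\;\&\;#2\}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Exact Simulation of Loops by\\ Polynomial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact Simulation of Loops by Polynomial Differential Equations}
\institute{}
\maketitle

\begin{abstract}
This paper proves that polynomial differential equations simulate discrete computations on real numbers exactly and in finite time.
The known analytic simulations commit an error, which can be rounded away for integer data but rules out equivalence in differential refinement logic \dRL.
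The key is an exact summation theorem: if one polynomial differential equation produces a sequence at the integer times, then another produces its partial sums.
Consequently, the orbit of every polynomial map, from every real initial value, is the integer-time sampling of a polynomial differential equation.
Every halting set of a Blum--Shub--Smale machine is the set of inputs for which one such equation reaches a fixed half-hyperplane.
Every hybrid program with semialgebraic flows is equivalent, up to ghost variables, to a loop-free program that runs a single differential equation until it meets this target.
For arbitrary polynomial flows, loops are eliminated by one safety test instead.
\end{abstract}

\section{Introduction}

Hybrid systems evolve a real-valued state in two ways, by repeating discrete steps and by following differential equations.
How the two are related is a basic question for their verification.
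For differential dynamic logic \dL, Platzer showed that every formula has an equivalent whose only programs are differential equations \cite{Platzer08,Platzer12}.
That translation codes sequences of reals by their digits and decodes them with nested quantifiers and modalities.
It does not produce a continuous system that behaves like the given one.
Differential refinement logic \dRL{} \cite{LoosP16,PrebetP24} can ask the sharper question, because equivalence of programs is one of its formulas:
is a loop \emph{equivalent} to a polynomial differential equation with ghost variables?

There is a familiar reason to expect a negative answer.
Discrete steps are usually simulated by two registers that take turns, one holding its value while the other is updated \cite{Branicky95}.
But solutions of polynomial differential equations are analytic, and an analytic function that is constant on an interval is constant forever.
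The known simulations therefore either give up analyticity \cite{Branicky95,BournezC96} or commit an error in each step \cite{GracaCB08}.
For integer data the error can be rounded away.
For real data it cannot, and one equality test turns an arbitrarily small error into a different set of reachable states.

This paper shows that exact simulation is possible nevertheless.
All differential equations below are polynomial with rational coefficients, start at the origin, take the input $x\in\R^d$ as a parameter, and have solutions for all $t\geq0$.
\begin{enumerate}
\item For every polynomial map $G$ with rational coefficients, there is a differential equation whose output at time $n$ is exactly $G^n(x)$, for all $n\in\N$ and all real $x$ (Corollary~\ref{cor:rec}).
\item For every Blum--Shub--Smale (BSS) machine with rational constants, there is a differential equation that reaches the set $z_1=0\land z_2>0$ iff the machine halts on $x$ (Theorem~\ref{thm:halt}).
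\item Every hybrid program with semialgebraic flows is equivalent to a program that guesses the final state, runs one differential equation, and tests $z_1=0\land z_2>0$ (Theorem~\ref{thm:elim}).
For a fixed number of variables, one differential equation serves for all programs with definable flows (Corollary~\ref{cor:univ}).
\end{enumerate}
The third result allows arbitrary nesting of loops, nondeterministic assignments and equality tests.
It covers all plants with polynomial solutions, such as the time-triggered and event-triggered car models of Prebet and Platzer \cite{PrebetP24}, and all periodically sampled linear plants.

The main challenge is to remember a real number exactly when no variable can stay constant.
The solution is to run a second copy of a differential equation along a path in \emph{complex} time that passes just above the sampling instants.
By the residue theorem, an integral along this path equals the sum of the sampled values, whatever the solution does in between.
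The path has to stay clear of the unknown complex singularities of the solution, so it is steered by the solution itself.
A second challenge is that the copy cannot feed its result back into the original.
Recursion is therefore reduced to a bounded number of nested summations.

This reduction needs polynomial steps.
For loops that feed their state back through a transcendental flow, only a weaker normal form is obtained, with a safety test in place of reachability (Theorem~\ref{thm:general}).

\section{Related Work}

Loos and Platzer introduced \dRL{} \cite{LoosP16}.
Prebet and Platzer gave it a uniform substitution calculus and the differential-form semantics used here \cite{PrebetP24}, and recently applied it to refactorings that introduce auxiliary variables \cite{PrebetP26}.
The expressiveness and completeness theorems for \dL{} \cite{Platzer08,Platzer12} relate hybrid, discrete and continuous dynamics at the level of formulas.
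The completeness theorem of Abou El Wafa and Platzer for robust reachability \cite{AbouElWafaP26} relies on approximation.
In contrast, the present results preserve the transition relation, including its non-robust parts.

Polynomial differential equations are the mathematical form of Shannon's general purpose analog computer \cite{Shannon41}.
Branicky simulates discrete dynamics exactly with non-analytic clocks \cite{Branicky95}, and Bournez and Cosnard simulate machines over the reals by hybrid and non-analytic continuous systems \cite{BournezC96}.
The closest earlier result is due to Gra\c{c}a, Campagnolo and Buescu \cite{GracaCB08}, who simulate Turing machines by polynomial differential equations with a bounded error that is corrected at each step.
Recent characterizations of primitive recursion also work with integer data and rounding \cite{Bournez26}.
Real functions are computed by such equations in the limit $t\to\infty$ \cite{BournezCGH07}, which captures computable analysis but not the equality tests of BSS machines \cite{BSS89}.
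Universal differential equations approximate every continuous function \cite{Rubel81,LaczkovichR00,BournezP20}, and Laczkovich and Ruzsa also represent integer sequences by closed forms with real constants \cite{LaczkovichR00}.
Here the sequences depend on real inputs and there is no error.

Several ingredients are classical.
The closure properties of Lemma~\ref{lem:gen} are standard \cite{BournezGP17}.
Summation by residues goes back to Cauchy \cite{Lindelof05}, and Brockett used topological invariants of paths to obtain digital behavior from smooth systems \cite{Brockett89}.
Integer computations are expressed by the arithmetic terms of Mazzanti and Marchenkov \cite{Mazzanti02,Marchenkov07}.
The new step is to carry out the residue summation inside a polynomial differential equation, for an arbitrary solution of another one.
Theorem~\ref{thm:halt} can be read as a real analogue of the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich93}, with one differential equation in place of one Diophantine equation.

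\section{Differential Refinement Logic \dRL}\label{sec:dRL}

This section recalls the part of \dRL{} \cite{PrebetP24} that is needed, namely concrete programs without function, predicate or program symbols.

\subsection{Syntax}

Terms are polynomials with rational coefficients.
Each variable $v$ has a differential symbol $v'$, which is also a variable.
A subset of $\R^d$ is \emph{definable} if a formula of first-order real arithmetic, without real constants, defines it.

\begin{definition}[Hybrid programs]
\emph{Hybrid programs} are given by the following grammar, where $\theta$ is a term and $\psi$ a formula of first-order real arithmetic:
\[
\alpha,\beta \;::=\; ?\psi \mid v\asg\theta \mid v\asg * \mid \ode{\bar v'=\bar\theta}{\psi} \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^*
\]
The right-hand side and the domain of a differential equation contain no differential symbols.
\end{definition}

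Formulas of \dRL{} extend real arithmetic by the modality $[\alpha]\phi$ and the refinement $\alpha\leq\beta$.
The equivalence $\alpha=\beta$ abbreviates refinement in both directions.
The logic also allows modalities inside tests.
This is used only once, in the program constructed by Theorem~\ref{thm:general}.

\subsection{Semantics}

A program denotes a relation on states.
The differential equation $\ode{\bar v'=\bar\theta}{\psi}$ follows its solution for any duration $r\geq0$ during which $\psi$ holds, and leaves the final value of $\bar\theta$ in $\bar v'$.
The operators $\cup$, $;$ and ${}^*$ denote union, composition and reflexive transitive closure.
Formula $[\alpha]\phi$ holds in a state if $\phi$ holds in all its $\alpha$-successors, and $\alpha\leq\beta$ holds if all its $\alpha$-successors are $\beta$-successors.

Let $\bar x$ be a vector of $d$ variables that includes all variables of $\alpha$ and the differential symbols that $\alpha$ changes.
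The semantics of $\alpha$ is then determined by a relation $R_\alpha\subseteq\R^d\times\R^d$ between the initial and final values of $\bar x$.
A simulation needs additional variables, whose final values are irrelevant.

\begin{definition}[Equivalence up to ghosts]
Let $\bar g$ list the variables of $\beta$ outside $\bar x$, with their differential symbols.
The \dRL{} formula $\alpha\simeq\beta$ abbreviates $(\alpha;\bar g\asg *)=(\beta;\bar g\asg *)$.
\end{definition}

\begin{definition}[Semialgebraic flows]\label{def:semialg}
A hybrid program has \emph{definable flows} if $R_\delta$ is definable for each of its differential equations $\delta$.
It has \emph{semialgebraic flows} if this holds for all its differential equations except those in \emph{sampled linear plants}
\[
s\asg0;\ \ode{\bar v'=A\bar v+b,\ s'=1}{s\leq T};\ ?s=T
\]
with a rational matrix $A$, a rational vector $b$ and a rational period $T>0$.
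\end{definition}

Differential equations whose solutions are polynomials in time and the initial values have definable flows, for every domain $\psi$.
Control inputs of a sampled linear plant are components of $\bar v$ with derivative $0$.

\begin{example}[Algebraic integers]\label{ex:horner}
The following program evaluates an arbitrary monic integer polynomial at $x$ by Horner's scheme:
\[
p\asg1;\ \big(p\asg p\cdot x;\ (p\asg p+1\,\cup\,p\asg p-1)^*\big)^*;\ ?p=0
\]
It has a run iff $x$ is an algebraic integer.
This set and its complement are both dense, so no approximation of $p$ can establish that a run exists.
\end{example}

\section{Sampled Sequences}\label{sec:sampled}

This section develops a calculus for the sequences that polynomial differential equations produce exactly.
Throughout, $x$ ranges over $\R^d$ for a fixed $d\geq0$, and primes denote derivatives with respect to time $t$.

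\subsection{Generable Functions}

\begin{definition}[Generable function]
A \emph{system} is an initial value problem
\[
z'=F(x,z),\qquad z(0)=0,\qquad F\in\Q[x,z]^m,
\]
whose solution $z(t,x)$ exists for all $t\geq0$ and all $x\in\R^d$.
A function $f:[0,\infty)\times\R^d\to\R$ is \emph{generable} if $f(t,x)=P(x,z(t,x))$ for a system and a polynomial $P\in\Q[x,z]$.
A complex-valued function is generable if its real and imaginary parts are.
\end{definition}

No irrational constants are allowed, so closure properties come with conditions on the initial value $f(0)$.
These conditions are meant for all $x$.

\begin{lemma}[Generable functions]\label{lem:gen}
The generable functions form a ring that contains $t$, the $x_i$ and $\Q$, and is closed under differentiation and integration from $0$.
If $f$ and $g$ are generable, then so are:
\begin{enumerate}
\item $1/f$, if $f$ has no zeros and $f(0)$ is a rational constant;
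\item $e^f$, $\sin f$ and $\cos f$, if $f(0)=0$, and $\arctan f$ if moreover $f$ is real;
\item $\log f$ and $\sqrt f$, if $f>0$ and $f(0)=1$;
\item $f(g(t,x),x)$, if $g\geq0$ and $g(0)=0$;
\item the inverse function of $g$, if $g$ is independent of $x$, unbounded, $g(0)=0$ and $g'>0$.
\end{enumerate}
\end{lemma}

\subsection{Exact Arithmetic}

\begin{definition}[Sampled sequence]
A sequence $a=(a_n)_{n\geq1}$ of functions $a_n:\R^d\to\R$ is \emph{sampled} if there is a generable $f$ with $f(n,x)=a_n(x)$ for all $n\geq1$ and $x\in\R^d$.
\end{definition}

Constructions are easier at the positive zeros $t_n=(n-\frac12)\pi$ of the cosine, because $\cos t$ detects them.
An \emph{interpolant} of $a$ is a real generable $f$ with $f(0)=0$ and $f(t_n,x)=a_n(x)$ for all $n\geq1$ and all $x$.

\begin{lemma}[Clock]\label{lem:clock}
A sequence is sampled iff it has an interpolant.
The constant sequence $\pi$ is sampled.
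\end{lemma}

The proof constructs a generable change of time that maps $t_n$ to $n$ (see Appendix~\ref{app:sampled}).
It uses a function that is rational at time $0$ and equals $\pi$ at every $t_n$.

\begin{lemma}[Sampled sequences]\label{lem:sampled}
The sampled sequences form a ring that contains $(n)_{n\geq1}$ and the constant sequences $x_i$ and $q\in\Q$, and is closed under $\exp$, $\sin$, $\cos$ and $\arctan$.
If $a$ is sampled, then so are:
\begin{enumerate}
\item $|a|$, $1/a$ and $\log|a|$, if $a_n(x)$ is never zero;
\item $\lfloor a\rfloor$, if $a_n(x)$ is never an integer;
\item $f(a_n(x),x)$ for every real generable $f$, if $a_n(x)$ is always positive.
\end{enumerate}
In particular, if $b$ is sampled and $(m_n)$ is a sampled sequence of positive integers, then $(b_{m_n})$ is sampled.
\end{lemma}

An interpolant $f$ of a nonzero sequence may well vanish between the samples.
But $f^2+\cos^2t$ vanishes nowhere and has the same samples as $f^2$, which makes division and rounding exact.

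A function on $\N$ is \emph{elementary} (in the sense of Kalm\'ar) if it is computable in time bounded by a tower of exponentials of fixed height.
An integer-valued function is elementary if it is a difference of two such functions.
The elementary functions $\N^k\to\N$ are exactly those obtained by substitution from constants, projections, $u+v$, $u^2$, $2^u$ and $u\bmod v$, where $u\bmod0=u$ \cite[Cor.\,2]{Marchenkov07}; see also \cite{Mazzanti02,PrunescuSS25}.
Lemma~\ref{lem:sampled} provides each of these operations.

\begin{lemma}[Integer sequences]\label{lem:elem}
Every elementary sequence of integers is sampled.
\end{lemma}

\section{Exact Summation and Recursion}\label{sec:sum}

The operations so far only build closed-form expressions, and these cannot simulate Example~\ref{ex:horner}.
A closed form in $t$ and $x$ satisfies one nontrivial algebraic differential equation with respect to $x$, the same for all $t$.
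No such equation is satisfied by all monic integer polynomials, whose jets at $0$ are Zariski dense.
The following theorem is what overcomes this limit.

\begin{theorem}[Exact summation]\label{thm:sum}
If $a$ is sampled, then so is the sequence of partial sums $a_1+\dots+a_n$.
\end{theorem}

Let $f=P(x,z)$ be an interpolant of $a$.
For a sufficiently large polynomial $M$ in $x$ and $z(t,x)$, the solution $z$ extends holomorphically to the disc of radius $1/M$ around each real time $t$.
The generable path
\begin{equation}\label{eq:path}
\zeta(t)=t+i\,\frac{\sin^2t}{1+M\sin^2t}
\end{equation}
stays inside these discs, passes above every $t_k$, and returns to the real axis at the multiples of $\pi$.
The values $w(t)=z(\zeta(t))$ along the path satisfy the polynomial differential equation $w'=\zeta'F(x,w)$.
Since the $t_k$ are the positive poles of the tangent, the residue theorem yields
\begin{equation}\label{eq:res}
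\Imag\int_0^{n\pi}P(x,w)\,\tan(\zeta)\,\zeta'\,dt=\pi\,(a_1+\dots+a_n).
\end{equation}
The full proof is in Appendix~\ref{app:sum}.
Laying the rows of a table end to end then extends the theorem to sums whose weights depend on $n$.

\begin{lemma}[Weighted sums]\label{lem:weighted}
If $a$ is sampled and $B:\N\to\N\setminus\{0\}$ and $c:\N^2\to\Z$ are elementary, then $\sum_{k=1}^{B(n)}c(n,k)\,a_k$ is sampled.
\end{lemma}

A sequence of polynomials $P_n\in\Z[U_1,U_2,\dots]$ is \emph{elementary} if the list of coefficients and monomials of $P_n$ is computable from $n$ in time bounded by a fixed tower of exponentials.
Both the degree and the number of variables may grow with $n$.

\begin{theorem}[Exact evaluation]\label{thm:poly}
If $a$ is sampled and $(P_n)$ is an elementary sequence of polynomials, then $P_n(a_1,a_2,\dots)$ is sampled.
\end{theorem}

Two applications of Lemma~\ref{lem:weighted} suffice when $a$ is positive.
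The first sums logarithms to produce all monomials in the $a_k$, and the second combines the monomials.
A polynomial recursion can be expanded, so it needs no feedback between the steps.

\begin{corollary}[Exact recursion]\label{cor:rec}
Let $G$ be a polynomial map with rational coefficients, let $a$ be a vector of sampled sequences, and define
\[
y_0\in\Q[x]^r,\qquad y_n=G(y_{n-1},a_n).
\]
There is a vector $f$ of generable functions with $f(n,x)=y_n(x)$ for all $n\geq0$ and $x\in\R^d$.
In particular, for $G\in\Q[x]^d$ there is one with $f(n,x)=G^n(x)$.
\end{corollary}

For instance, one polynomial differential equation with parameters $x$ and $c$ passes at time $n$ through the $n$-th iterate of $x\mapsto x^2+c$, including for all chaotic parameter values.
The inputs $a$ may be samples of any system, however nonlinear.

\section{Loop Elimination for \dRL}\label{sec:elim}

This section adds tests and nondeterminism.
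The result of a test is discontinuous in $x$, so it cannot be the value of a generable function at a fixed time.
It is expressed by whether a target is reached.

\subsection{Halting Sets}

\begin{definition}[Enumerable set]
A set $S\subseteq\R^d$ is \emph{enumerable} if it is the union of the sets defined by a computably enumerable family of formulas of real arithmetic.
It is \emph{enumerable over} $c\in\R^k$ if $S=\{x:(x,c)\in S'\}$ for an enumerable set $S'\subseteq\R^{d+k}$.
\end{definition}

The halting set and the input-output relation of a BSS machine with rational constants are enumerable, with one formula for each accepting computation path \cite{BSS89}.
Real machine constants can be passed as further inputs.

\begin{lemma}[Normal form]\label{lem:normal}
For every enumerable $S\subseteq\R^d$ there are elementary sequences of polynomials $q_n,b_n\in\Z[x]$ with
$S=\bigcup_{n\geq1}\{x:q_n(x)=0\land b_n(x)>0\}$.
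\end{lemma}

By Theorem~\ref{thm:poly}, a single trajectory evaluates all $q_n$ and $b_n$ in turn.

\begin{theorem}[Halting is reachability]\label{thm:halt}
Let $S\subseteq\R^d$ be enumerable over a vector $c$ whose entries are sampled as constant sequences.
There is a system $z'=F(x,z)$, $z(0)=0$, such that for all $x\in\R^d$:
\[
x\in S\quad\text{iff}\quad z_1(t,x)=0\text{ and }z_2(t,x)>0\text{ for some }t\geq0.
\]
\end{theorem}

Thus, one differential equation reaches its target exactly when its parameter is an algebraic integer.
The target cannot be chosen open, because $S$ would then be open.
The time cannot be bounded either, because $S$ would then be locally subanalytic, which the set of algebraic integers is not.

\subsection{Semialgebraic Flows}

Unrolling the loops of a program with semialgebraic flows shows that $R_\alpha$ is enumerable over the entries of the matrix exponentials of its sampled linear plants.
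Theorem~\ref{thm:halt} therefore applies to $R_\alpha$ (see Appendix~\ref{app:elim}).

\begin{theorem}[Loop elimination]\label{thm:elim}
For every hybrid program $\alpha$ with semialgebraic flows there is a vector $F$ of polynomials with rational coefficients such that $\alpha\simeq\alpha^\circ$ is valid, where
\[
\alpha^\circ\;\equiv\;\bar w\asg\bar x;\ \bar y\asg *;\ \bar z\asg0;\ \{\bar z'=F(\bar w,\bar y,\bar z)\};\ ?(z_1=0\land z_2>0);\ \bar x\asg\bar y.
\]
\end{theorem}

The differential equation of $\alpha^\circ$ has no domain constraint, and $\bar w$ and $\bar y$ are constant parameters of it.
The equivalence holds in every state, so it applies to conditional refinements as well.
For safety properties, even the guess of $\bar y$ disappears.

\begin{corollary}[Refinement and safety]\label{cor:safe}
Let $\alpha,\beta$ have semialgebraic flows, let $\phi$ be a formula of real arithmetic, all over $\bar x$, and let $\bar g$ list the ghosts of $\alpha^\circ$ and $\beta^\circ$.
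The following formulas are valid, the second for a suitable polynomial vector $H$:
\begin{align*}
\alpha\leq\beta\ &\leftrightarrow\ (\alpha^\circ;\bar g\asg *)\leq(\beta^\circ;\bar g\asg *)\\
[\alpha]\phi\ &\leftrightarrow\ [\bar w\asg\bar x;\ \bar z\asg0;\ \{\bar z'=H(\bar w,\bar z)\}]\,(z_1\neq0\lor z_2\leq0)
\end{align*}
\end{corollary}

Safety of all runs of a nondeterministic hybrid program is thereby equivalent, state by state, to safety of one trajectory.
The program can also be moved into a parameter.

\begin{corollary}[Universal differential equation]\label{cor:univ}
For each $d$ there is a single polynomial vector $F_d$ with the following property.
For every hybrid program $\alpha$ over $d$ variables with definable flows, there is an $e\in\N$ such that Theorem~\ref{thm:elim} holds with $F=F_d(e,\cdot)$.
\end{corollary}

\subsection{Arbitrary Flows}

The transition relation of a general hybrid program need not be enumerable, as the graph of the exponential function shows.
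It is, however, an effective union of compact sets.
Their complements are enumerable, so membership in them is a safety property.

\begin{theorem}[Loop elimination by a safety test]\label{thm:general}
For every hybrid program $\alpha$ there is a vector $F$ of polynomials with rational coefficients such that $\alpha\simeq\alpha^\Box$ is valid, where
\begin{align*}
\alpha^\Box\;\equiv\;{}&\bar w\asg\bar x;\ \bar y\asg *;\ k\asg *;\\
&?\big([\bar z\asg0;\ \{\bar z'=F(k,\bar w,\bar y,\bar z)\}]\,(z_1\neq0\lor z_2\leq0)\big);\ \bar x\asg\bar y.
\end{align*}
\end{theorem}

Compared to the known translation into formulas about differential equations \cite{Platzer08}, only one modality remains.
This is still weaker than Theorem~\ref{thm:elim}, since the test inspects an infinite trajectory, and it uses Theorem~\ref{thm:halt} only for open sets.

\section{Conclusion}

This paper showed that analyticity does not prevent differential equations from executing discrete programs exactly.
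Summation, polynomial recursion and halting over the reals all have exact counterparts among polynomial differential equations with rational coefficients.
For \dRL, this gives a normal form in which all loops and choices of a hybrid program with semialgebraic flows are replaced by one continuous evolution.
The constructed equations are large, their solutions grow quickly, and perturbing them destroys the simulation.
They settle a question of expressiveness and are not meant for numerical use.

The main question left open is whether Theorem~\ref{thm:elim} extends to all hybrid programs.
A first test case is whether the iterates of $\exp$ at a real input form a sampled sequence.
Future work also includes deriving the equivalences, which are proved here semantically, in the uniform substitution calculus of \dRL.

\appendix

\section{Proofs for Section~\ref{sec:sampled}}\label{app:sampled}

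\begin{proof}[Lemma~\ref{lem:gen}]
Systems can be run side by side, so finitely many generable functions are polynomials in the solution of one system.
This gives the ring operations.
The derivative of $P(x,z)$ is $\frac{\partial P}{\partial z}\cdot F$.

The remaining claims follow from one principle.
\begin{quote}
$(*)$ Let $w(t,x)$ be a vector of functions, defined for all $t\geq0$ and all $x$, with $w(0,x)\in\Q[x]^k$.
If $w'$ is a polynomial with rational coefficients in $w$ and generable functions, then $w$ is generable.
\end{quote}
Indeed, adjoin $w-w(0,x)$ to a system for the generable functions involved.
By uniqueness of solutions, the extended system has the given functions as its solution, which therefore exists for all $t\geq0$.
Separating real and imaginary parts gives the same principle for complex functions and coefficients in $\Q(i)$.

Principle $(*)$ yields $t$ and all integrals from $0$.
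For 1, the function $w=1/f$ satisfies $w'=-f'w^2$.
For 2, the function $w=e^f$ satisfies $w'=f'w$ and $w(0)=1$.
Sine and cosine are combinations of $e^{\pm if}$, and $\arctan f=\int_0^t f'/(1+f^2)$.
For 3, use $\log f=\int_0^t f'/f$ and $\sqrt f=\exp(\frac12\log f)$.
For 4, write $f=P(x,z)$.
Then $w=z(g(t,x),x)$ satisfies $w'=g'F(x,w)$ and $w(0)=0$, and the composition is $P(x,w)$.

For 5, the value $g'(0)$ is a polynomial in $\Q[x]$ that does not depend on $x$, hence a rational constant.
By 1, we have $1/g'=Q(x,z)$ for some system $z'=F(x,z)$.
The inverse $\sigma$ of $g$ and $w=z(\sigma(t),x)$ are defined for all $t\geq0$, vanish at $0$, and satisfy $\sigma'=Q(x,w)$ and $w'=Q(x,w)F(x,w)$.
\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:clock}]
Let $p(r)=4\arctan r+3(1-r)$ and define
\[
\rho(t)=1-e^{-3t}\cos t,\qquad \Pi(t)=p(\rho(t)),\qquad \tau(t)=\frac{t}{\Pi(t)}+\frac{\rho(t)}2.
\]
We have $\rho(0)=0$, $\rho(t_n)=1$ and $0\leq\rho\leq1+e^{-3\pi/2}<1.01$.
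On $[0,1.01]$ the function $p$ is concave, with $p(0)=3$, $p(1.01)>3$ and maximum $p(1/\sqrt3)<3.4$.
Moreover $|p'|\leq1.1$ there.
Thus $3\leq\Pi\leq3.4$, and $\rho,\Pi,\tau$ are generable by Lemma~\ref{lem:gen}.
Since $\Pi(t_n)=\pi$, we get $\tau(t_n)=n$, and $\tau(0)=0$.

The derivative $\rho'=e^{-3t}(3\cos t+\sin t)$ is nonnegative on $[0,\pi/2]$ and at least $-4e^{-3\pi/2}>-0.04$ afterwards.
Also $|t\rho'|\leq4te^{-3t}\leq4/(3e)<1/2$.
Hence
\[
\tau'=\frac1\Pi-\frac{t\rho'\,p'(\rho)}{\Pi^2}+\frac{\rho'}2\;\geq\;\frac1{3.4}-\frac{0.55}9-0.02\;>\;0.2 .
\]
So $\tau^{-1}$ is generable.
If $f$ is an interpolant of $a$, then $f(\tau^{-1}(t),x)$ shows that $a$ is sampled.
If $f(n,x)=a_n(x)$ for all $n\geq1$, then $\rho(t)f(\tau(t),x)$ is an interpolant.
Finally, $\rho\Pi$ is an interpolant of the constant sequence $\pi$.
\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:sampled}]
The ring properties follow from Lemma~\ref{lem:gen}.
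Any real generable function with the right values at the $t_n$ becomes an interpolant after multiplication by the function $\rho$ of the previous proof, so it suffices to find such functions.
Let $h$ be an interpolant of $a$.
As $h(0)=0$, the functions $\exp h$, $\sin h$, $\cos h$ and $\arctan h$ are generable.

1. If $a_n(x)$ is never zero, then $h^2+\cos^2t$ is positive: for $t=t_n$ it equals $a_n(x)^2$, and for other $t\geq0$ the cosine is nonzero.
Its initial value is $1$.
So $g=\sqrt{h^2+\cos^2t}$, $\log g$ and $h/g^2$ are generable.
Their values at $t_n$ are $|a_n|$, $\log|a_n|$ and $1/a_n$.

2. Let $b=a-\frac12$.
Then $b=\lfloor a\rfloor+\delta$ with $|\delta|<\frac12$, so $\cos\pi b$ is never zero and
\[
\lfloor a\rfloor=b-\frac1\pi\arctan\frac{\sin\pi b}{\cos\pi b}.
\]
The right-hand side is sampled by 1 and Lemma~\ref{lem:clock}.

3. With $g$ as in 1, the function $\rho g$ is nonnegative, vanishes at $0$ and equals $a_n$ at $t_n$.
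So $f(\rho g,x)$ is generable and has the required values.

For the last claim, apply 3 to the sequence $(m_n)$ and a generable $f$ with $f(n,x)=b_n(x)$.
\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:elem}]
By the cited basis theorem, it suffices to show that sampled sequences $u,v$ of natural numbers are closed under the basis operations.
Sums and squares are ring operations, and $2^u=\exp(u\log2)$.
The sequence
\[
\delta=\frac12\Big(1-\frac{2v-1}{|2v-1|}\Big)
\]
is sampled, and equals $1$ where $v=0$ and $0$ elsewhere.
The quotient $(2u+1)/(2(v+\delta))$ is never an integer, and its floor is $\lfloor u/v\rfloor$ where $v\geq1$.
Therefore
\[
u\bmod v=u-v\Big\lfloor\frac{2u+1}{2(v+\delta)}\Big\rfloor
\]
holds also where $v=0$, and is sampled by Lemma~\ref{lem:sampled}.
\qed
\end{proof}

\section{Proofs for Section~\ref{sec:sum}}\label{app:sum}

\begin{proof}[Theorem~\ref{thm:sum}]
Let $f=P(x,z)$ be an interpolant of $a$, for a system $z'=F(x,z)$.
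Choose positive integers $C,D$ such that
\[
\|F(x,w)\|_\infty\leq C(1+|x|^2+|z|^2)^D
\]
for all real $x,z$ and all complex $w$ with $\|w-z\|_\infty\leq1$.
This is possible because $F$ is polynomial.
Let $M(t,x)=C(1+|x|^2+|z(t,x)|^2)^D$, which is generable.

\smallskip\noindent\emph{Holomorphic extension.}
Fix $x$.
Cauchy's existence theorem \cite[Ch.\,2]{Hille76} states that if a holomorphic vector field is bounded by $M$ on the closed polydisc of radius $1$ around a point, then the solution through that point is holomorphic for complex times of modulus less than $1/M$.
So for each $t\geq0$ there is a holomorphic solution $Z_t$ with $Z_t(t)=z(t,x)$ on the open disc $D_t$ with center $t$ and radius $1/M(t,x)$.
By uniqueness, $Z_t$ agrees with the maximal real solution on the real diameter of $D_t$.
If two of these discs meet, their intersection is convex and contains a real interval.
By the identity theorem, the $Z_t$ thus combine to one holomorphic solution $Z$ on $\Omega=\bigcup_{t\geq0}D_t$, which satisfies $Z(\bar\xi)=\overline{Z(\xi)}$.

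\smallskip\noindent\emph{The path.}
The function $\varepsilon=\sin^2t/(1+M\sin^2t)$ is generable, since its denominator is positive and has initial value $1$.
It satisfies $0\leq\varepsilon<1/M$ and vanishes exactly at the multiples of $\pi$.
Let $\zeta=t+i\varepsilon$ as in \eqref{eq:path}.
Then $\zeta(t)\in D_t$, so $w(t,x)=Z(\zeta(t))$ is defined for all $t\geq0$.
It satisfies $w'=\zeta'F(x,w)$ and $w(0)=0$, hence is generable by $(*)$.

The zeros of the cosine are real, and $\zeta(t)$ is real only at multiples of $\pi$, where the cosine is $\pm1$.
So $\cos\zeta$ has no zeros, and its initial value is $1$.
By Lemma~\ref{lem:gen}, $\tan\zeta$ is generable, and so is
\[
h(t,x)=\Imag\int_0^tP(x,w)\,\tan(\zeta)\,\zeta'\,ds .
\]

\smallskip\noindent\emph{Residues.}
Fix $x$ and $k\geq1$, and let $\Gamma_k$ be the restriction of $\zeta$ to $[(k-1)\pi,k\pi]$.
Following the conjugate path $\overline{\Gamma_k}$ forwards and $\Gamma_k$ backwards gives the positively oriented boundary of the region
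\[
L_k=\{s+i\eta:\ (k-1)\pi\leq s\leq k\pi,\ |\eta|\leq\varepsilon(s,x)\}\subseteq\Omega .
\]
The function $\varphi(\xi)=P(x,Z(\xi))\tan\xi$ is meromorphic on $\Omega$.
Its only possible pole in $L_k$ is the interior point $t_k$, with residue $-f(t_k,x)=-a_k(x)$.
Since $\varphi(\bar\xi)=\overline{\varphi(\xi)}$, the residue theorem gives
\[
-2i\,\Imag\int_{\Gamma_k}\varphi\,d\xi=\int_{\overline{\Gamma_k}}\varphi\,d\xi-\int_{\Gamma_k}\varphi\,d\xi=-2\pi i\,a_k(x).
\]
Summing over $k\leq n$ yields $h(n\pi,x)=\pi(a_1(x)+\dots+a_n(x))$, which is \eqref{eq:res}.
The sequence $n\pi$ is positive and sampled, so $h(n\pi,x)/\pi$ is sampled by Lemma~\ref{lem:sampled}.
\qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:weighted}]
Let $E(n)=B(1)+\dots+B(n)$ and $E(0)=0$.
Every $j\geq1$ can be written uniquely as $j=E(\nu(j)-1)+\kappa(j)$ with $1\leq\kappa(j)\leq B(\nu(j))$.
As $\nu(j)\leq j$, the functions $E,\nu,\kappa$ are elementary.
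By Lemmas~\ref{lem:sampled} and~\ref{lem:elem}, the sequence $b_j=c(\nu(j),\kappa(j))\,a_{\kappa(j)}$ is sampled.
By Theorem~\ref{thm:sum}, so is $T_j=(b_1+\dots+b_j)-b_j$.
The weighted sum equals $T_{E(n)+1}-T_{E(n-1)+1}$, which is sampled by the same two lemmas.
\qed
\end{proof}

Finitely many sampled sequences $a^{(1)},\dots,a^{(s)}$ can be \emph{interleaved} into one.
The sequence $a^{(1)}_1,\dots,a^{(s)}_1,a^{(1)}_2,\dots$ has $j$-th entry $\sum_i\chi_i(j)\,a^{(i)}_{\lceil j/s\rceil}$, where $\chi_i$ is the indicator of $j\equiv i\pmod s$.
It is sampled by Lemmas~\ref{lem:sampled} and~\ref{lem:elem}.

\begin{proof}[Theorem~\ref{thm:poly}]
First suppose that $a_k(x)$ is always positive.
Let $e(m,k)$ be the exponent of the $k$-th prime in $m\geq1$.
This function is elementary and vanishes for $k>m$.
The monomials $U^{[m]}=\prod_kU_k^{e(m,k)}$ list every monomial exactly once.
Their values
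\[
\mu_m=\exp\Big(\sum_{k=1}^me(m,k)\log a_k\Big)
\]
form a sampled sequence by Lemmas~\ref{lem:sampled} and~\ref{lem:weighted}.
As $(P_n)$ is elementary, we have $P_n=\sum_{m=1}^{B(n)}c(n,m)\,U^{[m]}$ for elementary $B\geq1$ and $c$.
So $P_n(a_1,a_2,\dots)=\sum_{m=1}^{B(n)}c(n,m)\,\mu_m$ is sampled by Lemma~\ref{lem:weighted}.

For general $a$, interleave the positive sequences $u_{2k-1}=1+a_k^2$ and $u_{2k}=1+a_k+a_k^2$, so that $a_k=u_{2k}-u_{2k-1}$.
Substituting $U_{2k}-U_{2k-1}$ for each $U_k$ and expanding turns $(P_n)$ into another elementary sequence, to which the first case applies with $u$ in place of $a$.
\qed
\end{proof}

\begin{proof}[Corollary~\ref{cor:rec}]
Interleave the components of $a$ with the constant sequences given by the $x_i$ and by the finitely many coefficients of $G$ and $y_0$.
Each component of $y_n$ is an integer polynomial in $O(n)$ entries of the resulting sequence.
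It is obtained by $n$ substitutions and has degree at most exponential in $n$, so it can be expanded in elementary time.
By Theorem~\ref{thm:poly}, $(y_n)_{n\geq1}$ is sampled.
Let $h$ be a vector of interpolants.
Then $h+y_0\cos t$ equals $y_0$ at $0$ and $y_n$ at $t_n$.
Its composition with the function $\tau^{-1}$ from the proof of Lemma~\ref{lem:clock} is the required $f$.
\qed
\end{proof}

\section{Proofs for Section~\ref{sec:elim}}\label{app:elim}

\begin{proof}[Lemma~\ref{lem:normal}]
Let $S$ be the union of the sets defined by the enumerated formulas $\phi_j$.
Let $W$ be the set of pairs $(q,b)$ of integer polynomials such that $q=1$, or $\forall x\,(q=0\land b>0\to\phi_j)$ holds for some $j$.
Real arithmetic is decidable \cite{Tarski51}, so $W$ is computably enumerable.
Each pair in $W$ defines a subset of $S$.

Conversely, let $x$ satisfy $\phi_j$.
By quantifier elimination, $x$ satisfies a conjunction $\bigwedge_ip_i=0\land\bigwedge_lr_l>0$ over integer polynomials that implies $\phi_j$.
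Take $q=\sum_ip_i^2$.
Take an integer polynomial $b$ such that $b>0$ defines an open rational ball that contains $x$ and on which all $r_l$ are positive.
Then $(q,b)\in W$, $q(x)=0$ and $b(x)>0$.

It remains to list $W$ in elementary time.
Decode $n$ as a candidate pair together with a step bound, so that every combination occurs.
Let $(q_n,b_n)$ be the candidate if a fixed semidecision procedure for $W$ accepts it within the bound, and $(1,1)$ otherwise.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:halt}]
Write $S=\{x:(x,c)\in S'\}$ and apply Lemma~\ref{lem:normal} to $S'$.
Interleave the constant sequences $x_i$ and $c_j$.
By Theorem~\ref{thm:poly}, the sequences $q_n(x,c)$ and $b_n(x,c)$ are sampled.
Let $\tilde q$ and $\tilde b$ be interpolants, and put
\[
z_1=t\,(\cos^2t+\tilde q^{\,2}),\qquad z_2=\tilde b .
\]
Both functions are generable and vanish at $0$, so they can be adjoined to a system as its first two coordinates.
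At time $0$, the condition $z_2>0$ fails.
For $t>0$, we have $z_1=0$ iff $t=t_n$ and $q_n(x,c)=0$ for some $n$, and then $z_2=b_n(x,c)$.
So the target is reached iff $(x,c)\in S'$.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:elim}]
A sampled linear plant maps $\bar v$ to $E\bar v+e$, where $E$ and $e$ are blocks of $\exp(T\hat A)$ for $\hat A=\left(\begin{smallmatrix}A&b\\0&0\end{smallmatrix}\right)$.
It sets $s$ to $T$ and the differential symbols to the values of the right-hand sides.
Let $c$ list the entries of these matrix exponentials for the finitely many sampled linear plants of $\alpha$.
The entries of $\exp(t\hat A)$ are generable by $(*)$.
So each $c_j$ is sampled as a constant sequence, by item 3 of Lemma~\ref{lem:sampled} applied to the constant sequence $T$.

Treat sampled linear plants as atomic programs.
The relation of each atomic subprogram of $\alpha$ is then defined by a formula of real arithmetic in which $c$ may occur.
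The relation $R_\alpha$ is the union, over all words of the regular expression $\alpha$, of the compositions of these relations.
A formula for each composition is computable from the word, so $R_\alpha\subseteq\R^{2d}$ is enumerable over $c$.

Theorem~\ref{thm:halt} gives a system $z'=F(x,y,z)$ that reaches $z_1=0\land z_2>0$ iff $(x,y)\in R_\alpha$.
Hence $\alpha^\circ$ has a run from $\bar x=x$ to $\bar x=y$ iff $(x,y)\in R_\alpha$, whatever the initial values of the ghosts.
Neither program changes a variable outside $\bar x$ and the ghosts, and the final assignment $\bar g\asg *$ makes the values of the ghosts arbitrary on both sides.
\qed
\end{proof}

\begin{proof}[Corollary~\ref{cor:safe}]
The ghosts do not occur in $\alpha$ or $\beta$, so $\alpha\leq\beta$ is equivalent to $(\alpha;\bar g\asg *)\leq(\beta;\bar g\asg *)$.
Theorem~\ref{thm:elim} then gives the first formula.
For the second, the set of $x$ with $(x,y)\in R_\alpha$ for some $y$ that violates $\phi$ is enumerable over the same constants as $R_\alpha$.
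Let $H$ be given by Theorem~\ref{thm:halt} for this set.
\qed
\end{proof}

\begin{proof}[Corollary~\ref{cor:univ}]
Let $S_e\subseteq\R^{2d}$ be the union of the sets defined by the formulas in $2d$ free variables that the $e$-th Turing machine enumerates.
The set $\{(e,x,y):e\in\N,\ (x,y)\in S_e\}$ is enumerable.
Let $F_d$ be given by Theorem~\ref{thm:halt} for this set.
If $\alpha$ has definable flows, then $R_\alpha$ is enumerable without constants, so $R_\alpha=S_e$ for some $e$.
Conclude as for Theorem~\ref{thm:elim}.
\qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:general}]
A \emph{code} of a compact set $K$ consists of a rational box containing $K$ and a program that enumerates open rational balls whose union is the complement of $K$.
Codes of products, intersections and coordinate projections are computable from codes of the arguments, and so are codes for the zero set in $K$ of a computable real function \cite{Weihrauch00}.
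A code of a compact definable set is computable from its formula \cite{Tarski51}.
Call a set \emph{effective} if it is the union of a sequence of compact sets with a computable sequence of codes.
Effective relations are closed under composition and union, uniformly in the codes, and therefore under transitive closure.
We show that $R_\alpha$ is effective.

\smallskip\noindent\emph{Compact subdomains.}
Let $Q\subseteq\R^d$ be definable and let $\gamma:[0,r]\to Q$ be analytic.
We claim that $\gamma$ stays in a compact definable subset of $Q$.
Partition the complement of $Q$ into finitely many locally closed definable cells.
For a cell $X$, the set $\partial X=\overline X\setminus X$ is closed.
Let $u=\dist(\cdot,\overline X)$ and $v=\min(1,\dist(\cdot,\partial X))$, with $v=1$ if $\partial X$ is empty.
Since $\gamma$ avoids $X$, every zero of $u\circ\gamma$ is a zero of $v\circ\gamma$.
Both functions are continuous and subanalytic on $[0,r]$.
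{\L}ojasiewicz's inequality \cite[Thm.\,6.4]{BierstoneM88} thus gives a positive integer $N$ with $Nu\geq v^N$ along $\gamma$.
The set defined by $Nu\geq v^N$ is closed, definable and disjoint from $X$, because $u=0<v$ on $X$.
Intersecting these sets for all cells with a rational box around $\gamma$ proves the claim.

Whether a formula defines a compact subset of $Q$ is decidable.
Taking constant curves in the claim shows that every definable set is effective.
This covers assignments, tests and the identity relation.

\smallskip\noindent\emph{Differential equations.}
The relation of $\ode{\bar v'=\bar\theta}{\psi}$ is a flow relation followed by the assignment $\bar v'\asg\bar\theta$.
The flow is that of a polynomial vector field $f$ on $\R^d$, restricted to the set $Q$ defined by $\psi$.
Its trajectories are analytic.
By the claim, the flow relation is the union of the relations $\Phi(C,l)$ of runs with duration at most $l$ that stay in $C$, for $l\in\N$ and nonempty compact definable $C\subseteq Q$.

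Compose $f$ with the projection onto a rational box containing $C$.
The resulting field agrees with $f$ on $C$, is bounded, and has a computable Lipschitz constant, so its flow $\varphi$ is computable.
The relation $\Phi(C,l)$ is the projection to $(x,y)$ of the zero set in $C\times C\times[0,l]$ of the computable function
\[
(x,y,t)\mapsto|\varphi(t,x)-y|+\max_{0\leq s\leq t}\dist(\varphi(s,x),C).
\]
A code of $\Phi(C,l)$ is therefore computable from $C$ and $l$.

\smallskip\noindent\emph{The test.}
By induction on $\alpha$, we obtain $R_\alpha=\bigcup_{k\in\N}K_k$ for compact sets $K_k$ with a computable sequence of codes.
The open set
\[
O=\{(k,x,y)\in\R^{1+2d}:\ k\notin\N\text{ or }(x,y)\notin K_k\}
\]
is enumerable.
Let $F$ be given by Theorem~\ref{thm:halt} for $O$.
The test of $\alpha^\Box$ succeeds iff $(k,x,y)\notin O$, and some $k$ has this property iff $(x,y)\in R_\alpha$.
Conclude as for Theorem~\ref{thm:elim}.
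\qed
\end{proof}

\end{document}
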